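\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{example}[theorem]{Example}

\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\hc}{\widehat c}
\newcommand{\ch}{\mathrm{ch}_2}
\newcommand{\hch}{\widehat{\mathrm{ch}}_2}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

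\begin{document}

\title{Chern class inequalities for arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rousseau and Taji extended Miyaoka's inequality to non-uniruled varieties. We remove the assumption of non-uniruledness, and obtain inequalities for all projective varieties with canonical singularities and for all log-smooth pairs. For pairs of dimension at least three, our inequality implies every other linear inequality of its kind.
\end{abstract}

\maketitle

\section{Introduction}

The Chern classes of a complex projective variety are constrained by the positivity of its canonical class. The basic examples are the inequality of Yau \cite{Yau}, for $K_X$ ample, and that of Miyaoka \cite{Mi87}, which says that
\[
\big(3c_2(X)-c_1^2(X)\big)\cdot H^{n-2}\ge 0
\]
for a minimal variety $X$ of dimension $n$ and an ample divisor $H$. Rousseau and Taji \cite{RT} treated all smooth varieties with $K_X$ pseudo-effective, that is, all non-uniruled ones. They write $K_X=P+N$ in such a way that the restriction to a very general surface, cut out by multiples of $H$, is the Zariski decomposition. We call this the \emph{$H$-Zariski decomposition} (Proposition~\ref{prop:zar}). Their main theorem bounds the left-hand side above from below by $N^2\cdot H^{n-2}$, a non-positive number, and they observe that half of this suffices.

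In this article we prove an inequality of this kind with no assumption on the sign of $K_X$. The failure of $K_X$ to be pseudo-effective is measured by a nef divisor $M$. We work over $\mathbb C$ and assume $n\ge2$. The symbols $\hc_i$ denote orbifold Chern classes, which for a smooth variety are the usual ones.

\begin{theorem}\label{thm:var}
Let $X$ be any projective variety of dimension $n$ with canonical singularities, and let $H$ be an ample divisor. Let $M$ be a nef $\bQ$-Cartier $\bQ$-divisor such that $K_X+M$ is pseudo-effective, with $H$-Zariski decomposition $K_X+M=P+N$. Then
\begin{align}
\big(3\hc_2-\hc_1^{\,2}\big)(X)\cdot H^{n-2}&\ge\Big(\frac{n-3}{2n}\,N^2-(K_X+M)\cdot M-\frac14M^2\Big)\cdot H^{n-2},\label{eq:var1}\\
\big(3\hc_2-\hc_1^{\,2}\big)(X)\cdot H^{n-2}&\ge\Big(\frac{n-2}{2(n+1)}\,N^2-(K_X+M)\cdot M-\frac1{12}M^2\Big)\cdot H^{n-2}.\label{eq:var2}
\end{align}
The coefficient $\frac1{12}$ in \eqref{eq:var2} is optimal for every $n$. The coefficient $\frac{n-3}{2n}$ in \eqref{eq:var1} is optimal for every $n\ge3$.
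\end{theorem}

The existence of $M$ is no restriction on $X$, since every large multiple of $H$ qualifies. The term $(K_X+M)\cdot M$ is needed already for products of $\bP^1$ with a curve of genus at least two, where both inequalities are equalities for $M=-K_{\bP^1}$. Earlier work concerns two extreme choices of $M$. For $M=0$, \eqref{eq:var1} is the inequality proposed in \cite[\S4.3]{RT}. For $M=-K_X$, when this is nef, \eqref{eq:var1} is Liu's inequality $\hc_1^{\,2}\cdot H^{n-2}\le4\,\hc_2\cdot H^{n-2}$ \cite{Liu}, and \eqref{eq:var2} replaces $4$ by $\frac{36}{11}$. The point of the theorem is that it also covers the varieties for which neither choice is available.

For pairs, the hypothesis of \cite[Thm.~1.2]{RT} can be dropped in the same way.

\begin{theorem}\label{thm:pair}
Let $(X,D)$ be any projective log-smooth pair of dimension $n$, where $D$ has rational coefficients in $[0,1]$, and let $H$ be an ample divisor. Let $M$ be a nef $\bQ$-divisor such that $K_X+D+M$ is pseudo-effective, with $H$-Zariski decomposition $K_X+D+M=P+N$. Then
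\begin{equation}\label{eq:pair}
\big(3\hc_2-\hc_1^{\,2}\big)(X,D)\cdot H^{n-2}\ge\Big(\frac{n-3}{2n}\,N^2-(K_X+D+M)\cdot M-M^2\Big)\cdot H^{n-2}.
\end{equation}
\end{theorem}

These statements are simplest in terms of $2\hch=\hc_1^{\,2}-2\hc_2$. Since $\hc_1^{\,2}=(P+N-M)^2$ and $P\cdot N\cdot H^{n-2}=0$, the inequalities \eqref{eq:var1}, \eqref{eq:var2} and \eqref{eq:pair} are equivalent to
\begin{equation}\label{eq:master}
2\hch\cdot H^{n-2}\le\Big(\frac13P^2+\frac1\rho N^2+\theta M^2\Big)\cdot H^{n-2}
\end{equation}
with $(\rho,\theta)=(n,\frac12)$, $(n+1,\frac7{18})$ and $(n,1)$, respectively. For pairs, no linear improvement is possible.

\begin{theorem}\label{thm:opt}
Fix $n\ge3$ and real numbers $a,b,c,d,d'$. The inequality
\[
2\hch(X,D)\cdot H^{n-2}\le\big(aP^2+bN^2+cM^2+d\,P\cdot M+d'N\cdot M\big)\cdot H^{n-2}
\]
holds for all $(X,D,H,M)$ as in Theorem~\ref{thm:pair} if and only if $a\ge\frac13$, $b\le\frac1n$, $c\ge1$ and $d,d'\ge0$.
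\end{theorem}

\subsection{General strategy of the proof}
As in \cite{RT}, we filter the cotangent sheaf by slopes with respect to the movable class $P\cdot H^{n-2}$, and apply Langer's form of the Bogomolov inequality to the graded pieces. We twist all pieces by $-N/\rho$, which leaves the slopes unchanged and produces the term $N^2/\rho$. The pieces of non-negative slope are then handled by Miyaoka's argument and contribute $P^2/3$.

The new difficulty is that there are also pieces of negative slope. The usual Hodge index estimate bounds them only in terms of $(M\cdot P)^2/P^2$, which can be arbitrarily large compared with $M^2$. We compare these pieces with multiples of $M$ instead of $P$. A summation by parts then reduces the problem to bounding the degrees, against $M$, of the steps of the filtration. For pairs the required bound follows from the work of Campana and P\u aun \cite{CP}. For varieties we prove better bounds, $\frac12M^2$ and $\frac56M^2$, for the steps of rank one and two in the Atiyah extension of $M$. This gives $\frac7{18}=\frac1{2^2}+\frac1{3^2}+\frac1{6^2}$.

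\subsection{Related results}
The case $M=0$ of \eqref{eq:pair} goes back to \cite{Mi84} for surfaces. In higher dimensions it was claimed by Lu and Miyaoka \cite{LM}, with an argument that is incomplete according to \cite[\S4.3]{RT}. Miyaoka's inequality for nef $K_X$ has been extended to singular and analytic settings in \cite{IMM,IJZ26}, and a version of Yau's inequality for big $K_X$ is proved in \cite{IJZ25}. For nef $-K_X$, Ou \cite{Ou} proved that $c_2\cdot H^{n-2}\ge0$. Inequalities of Kawamata--Miyaoka type were then obtained in \cite{LL} and, for all $\epsilon$-lc varieties with nef $-K_X$, in \cite{Liu}. All these results assume some positivity of $K_X$ or of $-K_X$.

The use of the canonical extension for Chern class inequalities is due to Tian \cite{Ti}. Liu \cite{Liu} bounds its rank one subsheaves by means of their degeneracy divisors, and Proposition~\ref{prop:two} is a rank two analogue of that argument. Proposition~\ref{prop:one} uses the graph of a foliation, as in \cite{BM}. The numbers $\frac12,\frac13,\frac16$ are suggested by the toric case, where Sylvester's sequence governs lattice simplices with one interior point \cite{AKN}.

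\section{Preliminaries}

From now on $H$ is very ample; this is harmless, by homogeneity. We work in one of two settings.
\begin{itemize}
\item[(P)] $(X,D)$ is a projective log-smooth pair.
\item[(V)] $X$ is projective with canonical singularities, and $D=0$.
\end{itemize}
There is an open set $X^\circ\subseteq X$ with only quotient singularities whose complement has codimension at least three \cite[Prop.~9.3]{GKKP}. In particular $X^\circ$ is $\bQ$-factorial. In setting (P) we take $X^\circ=X$.

\subsection{Intersection numbers and stability notions}\label{ss:stab}
Let $S\subset X^\circ$ be the intersection of $n-2$ general members of $|H|$. \emph{We omit the factor $H^{n-2}$ from the notation.} Thus for Weil $\bQ$-divisors $B,B'$ on $X$ we write $B\cdot B'$ for the number $B|_S\cdot B'|_S$.

Let $g\colon Y\to X$ be surjective and generically finite, with $Y$ smooth and projective. Then $\Sigma:=g^{-1}(S)$ is a smooth irreducible surface. A class $z$ of codimension two on $Y$ stands for the number $(z\cdot\Sigma)/\deg g$. A Weil $\bQ$-divisor $B$ on $X$ and the closure in $Y$ of the pull-back of $B|_{X^\circ}$ are denoted by the same letter. These conventions are compatible, and $B\cdot E=(B\cdot g_*E)/\deg g$ for every divisor $E$ on $Y$. The Hodge index theorem applies to all these products.

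Let $P$ be a $\bQ$-divisor on $X$ such that $P^2>0$ and $P\cdot E\ge0$ for all effective divisors $E$. Slopes of sheaves on $X$ or $Y$ are defined by $\mu(\sF)=c_1(\sF)\cdot P/\rank\sF$. The curve class $P\cdot g^*H^{n-2}$ is non-negative on effective divisors, hence movable \cite{BDPP}. So torsion free sheaves on $Y$ have unique Harder--Narasimhan filtrations \cite[Cor.~2.27]{GKP}.

\begin{theorem}[Langer]\label{thm:langer}
A semistable torsion free sheaf $\sQ$ of rank $r$ on $Y$ satisfies $2\ch(\sQ)\le c_1^2(\sQ)/r$.
\end{theorem}

Indeed, \cite[Thm.~3.4]{La04} applies to the nef divisor $g^*H$. It says that if the inequality fails, there is a subsheaf $\sQ'$ such that $\xi=c_1(\sQ')/\rank\sQ'-c_1(\sQ)/r$ satisfies $\xi^2>0$ and $\xi\cdot H>0$. Then $\xi\cdot P>0$ by the Hodge index theorem, so $\sQ$ is not semistable.

\subsection{Orbifold sheaves and Chern classes}\label{ss:orb}
In both settings the orbifold Chern numbers are those of a reflexive sheaf $\sV$ of rank $n$ on some $Y$ as above.

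In setting (P), write $D=\sum d_iD_i$ and let $g$ be a Kawamata cover adapted to $D$; see \cite[\S2.2]{RT} and \cite[\S5]{CP}. The bundle $\sV=\Omega^1_{(Y,g,D)}$ is the kernel of the residue map
\[
g^*\Omega^1_X(\log\lceil D\rceil)\longrightarrow\bigoplus_i\sO_{(1-d_i)g^*D_i}.
\]
Independently of the cover, we have
\begin{equation}\label{eq:orbch}
2\hch(X,D)=2\ch(\sV)=2\ch(X)-\sum_i d_i(2-d_i)D_i^2 .
\end{equation}

In setting (V) there is a finite Galois cover $Y_0\to X$ which, over $X^\circ$, factors locally through the smooth orbifold charts \cite[\S3]{GKPT}. Let $Y\to Y_0$ be an equivariant resolution. We obtain $\sV$ by taking the reflexive pull-back of $\Omega^{[1]}_X$, first to $Y_0$ and then to $Y$. Over $X^\circ$ it is locally the pull-back of the cotangent bundle of a chart, and $\hch(X)=\ch(\sV)$.

In both settings $c_1(\sV)=K_X+D$ on $\Sigma$. Over $X^\circ$ the sheaf $\sV$ is locally free and contained in $\Omega^1_Y(\log D_Y)$, where $D_Y=(g^*D)_{\rm red}$ has simple normal crossings.

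\subsection{Positivity of cotangent sheaves}
We use the following two theorems. For the first, see \cite[Cor.~6.9]{EV} in rank one, and \cite[Rk.~4.18]{Mi84} and \cite{La01} in rank two.

\begin{theorem}[Bogomolov--Sommese, Miyaoka]\label{thm:surf}
Let $\Delta$ be a reduced simple normal crossing divisor on a smooth projective surface $Z$. Let $\sF\subset\Omega^1_Z(\log\Delta)$ be locally free with $\det\sF$ big. Then $\sF$ has rank two and $c_1^2(\sF)\le3c_2(\sF)$.
\end{theorem}

\begin{theorem}[{\cite[Thms.~1.1 and 1.3]{CP}}]\label{thm:CP}
Let $U$ be smooth and projective, and let $\alpha$ be a movable curve class on $U$.
\begin{enumerate}
\item A foliation on $U$ of positive minimal $\alpha$-slope has algebraic leaves with rationally connected closures.
\item Let $(U,\Delta)$ be log-smooth with $K_U+\Delta$ pseudo-effective, and let $g\colon Y\to U$ be an adapted Kawamata cover. Every quotient $\sQ$ of $\Omega^1_{(Y,g,\Delta)}$ satisfies $c_1(\sQ)\cdot g^*\alpha\ge0$.
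\end{enumerate}
\end{theorem}

The next statement is a known consequence; compare \cite[Prop.~4.1]{Dr}.

\begin{corollary}\label{cor:CP}
Let $U$ be smooth and projective, $\Delta$ a reduced simple normal crossing divisor, and $M$ a nef $\bQ$-divisor.
\begin{enumerate}
\item If $K_U+\Delta+M$ is pseudo-effective, then so is $K_U+\Delta+M-c_1(\sG)$, for every subsheaf $\sG\subset\Omega^1_U(\log\Delta)$.
\item Let $f\colon U\to B$ be a surjection with connected fibres onto a smooth projective variety, and $\sH=\ker df$. If $K_U+\Delta+M$ is pseudo-effective on a very general fibre, then $\Delta+M-c_1(\sH)$ is pseudo-effective.
\end{enumerate}
\end{corollary}

\begin{proof}
We may add a small ample divisor to $M$, and so assume that $M\sim_\bQ\frac1mA$ with $A$ a general very ample divisor. On a cover $g$ adapted to $\Delta+\frac1mA$ we have $g^*\sG\subset\Omega^1_{(Y,g,\Delta+A/m)}$. Thus (1) follows from Theorem~\ref{thm:CP}(2) and \cite{BDPP}.

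In (2) we may assume that $\dim B>0$ and, after the same perturbation, that $K_U+\Delta+M$ is big on the general fibre. For a general, sufficiently ample divisor $A_B$ on $B$, the divisor $\Delta'=\Delta+f^*A_B$ is reduced with simple normal crossings, and $K_U+\Delta'+M$ is big. The conormal sheaf of $\sH$ has first Chern class $K_U+c_1(\sH)$. Its saturation in $\Omega^1_U(\log\Delta')$ contains the logarithmic differential of a local equation of $f^*A_B$. So the first Chern class of the saturation is $K_U+c_1(\sH)+f^*A_B$ plus an effective divisor. Now apply (1).
\end{proof}

\section{Zariski decomposition and degree bounds for subsheaves}

\subsection{The $H$-Zariski decomposition}
The following decomposition is the one constructed in \cite[\S3]{RT} by Noether--Lefschetz theory. We give a direct construction that allows singularities.

\begin{proposition}\label{prop:zar}
Let $L$ be a pseudo-effective $\bQ$-Cartier $\bQ$-divisor on $X$. There is a decomposition $L=P+N$ into Weil $\bQ$-divisors, with $N$ effective, that restricts to the Zariski decomposition of $L|_S$ for very general $S$. In particular $P\cdot N=0$, $N^2\le0$, $P^2=\vol(L|_S)$, and $P\cdot E\ge0$ for every effective divisor $E$.
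\end{proposition}

\begin{proof}
For each $k\ge1$ write $L+\frac1kH\sim_\bQ A_k+E_k$, with $A_k$ ample and $E_k$ effective. By Bertini's theorem, a very general $S$ meets the countably many components of the $E_k$ in distinct prime divisors. The negative part of $(L+\frac1kH)|_S$ is at most $E_k|_S$, and it converges to the negative part of $L|_S$ \cite[III.1]{Na}. The latter is therefore $N|_S$, for an effective $N$ supported on these components.

This $N$ is characterised by three conditions: its support is negative definite, $L-N$ is orthogonal to its support, and $L-N$ is non-negative on all components of the $E_k$. These conditions do not depend on $S$. The remaining assertions follow by restricting to a very general $S$.
\end{proof}

\begin{setup}\label{setup}
Assume that $M$ is ample and that $L:=K_X+D+M$ is big, with $H$-Zariski decomposition $L=P+N$. Then $P^2>0$ and $P\cdot M>0$, and slopes are taken with respect to $P$. Fix $m\ge2$ such that $mM$ is a very ample Cartier divisor. In setting (P) we choose the cover $g$ to be adapted to $D+\frac1mA$, for a general $A\in|mM|$.

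In setting (V), let $\sA$ be the Atiyah sheaf of differential operators of order at most one on $\sO_X(mM)$. The symbol map $\sigma$ gives a locally split sequence
\[
0\longrightarrow\sO_X\longrightarrow\sA\xrightarrow{\ \sigma\ }T_X\longrightarrow0 .
\]
Pulling back its dual as in \S\ref{ss:orb}, we get an exact sequence $0\to\sV\to\sW\to\sO_Y\to0$. The sheaf $\sW$ has rank $n+1$ and the same Chern classes as $\sV$.
\end{setup}

In setting (V), a saturated Galois-invariant subsheaf of $\sV$ or $\sW$ is the pull-back of a subsheaf of $\Omega^{[1]}_X$ or $\sA^*$ outside a subset of codimension two in $X$. Hence the two subsheaves have the same degrees against $P$ and $M$. This applies to the steps of Harder--Narasimhan filtrations, by uniqueness.

\begin{lemma}\label{lem:deg}
In Set-up~\ref{setup}, every step $\sG$ of the Harder--Narasimhan filtration of $\sV$ or $\sW$ satisfies
\[
c_1(\sG)\cdot P\le L\cdot P\qquad\text{and}\qquad c_1(\sG)\cdot M\le L\cdot M .
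\]
\end{lemma}

\begin{proof}
In setting (P) we have $\sG\subset\sV\subset\Omega^1_{(Y,g,D+A/m)}$, and Theorem~\ref{thm:CP}(2) applies. In setting (V), the quotient $\sG/(\sG\cap\sV)$ is an ideal sheaf, so we may replace $\sG$ by $\sG\cap\sV$. This comes from a subsheaf of $\Omega^{[1]}_X$, and so defines a subsheaf of $\Omega^1_U$ on a resolution $\pi\colon U\to X$. As $X$ has canonical singularities, $K_U+\pi^*M$ is pseudo-effective. We conclude by Corollary~\ref{cor:CP}(1), because exceptional divisors are orthogonal to $P$ and $M$.
\end{proof}

In the rest of this section we are in Set-up~\ref{setup}, setting (V).

\subsection{Subsheaves of rank one}

\begin{proposition}\label{prop:one}
Every subsheaf $\sF\subset T_X$ of rank one satisfies $c_1(\sF)\cdot M\le\frac12M^2$.
\end{proposition}

\begin{proof}
We may assume that $\sF$ is saturated and that $c_1(\sF)\cdot M>0$. By Theorem~\ref{thm:CP}(1), there is a resolution $\pi\colon U\to X$ on which $\sF$ is given by a fibration with general fibre $R\cong\bP^1$. Since $K_U+\pi^*M$ is pseudo-effective, $\deg(\pi^*M|_R)\ge2$. So a general $A\in|mM|$ is irreducible and meets a general leaf in $d\ge2m$ points.

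Let $\Lambda\subset A\times X$ be the closure of the set of pairs $(a,x)$, where $a\in A$ is general and $x$ lies on the leaf through $a$. It is irreducible of dimension $n$, and has degree $d$ over $X$. Let $A^\circ\subset A$ be the open set on which $A$ and $X$ are smooth and $\sF$ is a subbundle. As $A$ is general, $A\setminus A^\circ$ has codimension at least two in $A$. Thus $A\cap S\subset A^\circ$ for general $S$.

If $\xi$ is a local generator of $\sF$, then $(a,z)\mapsto(a,\exp(z\xi)a)$ parametrises a smooth analytic branch of $\Lambda$ along the diagonal copy of $A^\circ$. These branches glue. So the diagonal lifts to the smooth locus of the normalisation of $\Lambda$, with normal bundle $\sF|_{A^\circ}$. Let $\widetilde\Lambda$ be a resolution of the normalisation that is an isomorphism over its smooth locus. Let $A_1\subset\widetilde\Lambda$ be the closure of the lifted diagonal. The map $A_1\to A$ is an isomorphism over $A^\circ$. With the conventions of \S\ref{ss:stab} for $\widetilde\Lambda\to X$, we get
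\[
A_1^2=\frac md\,c_1(\sF)\cdot M,\qquad A_1\cdot M=\frac md\,M^2 .
\]
The Hodge index inequality $(A_1^2)(M^2)\le(A_1\cdot M)^2$ now gives $c_1(\sF)\cdot M\le\frac mdM^2\le\frac12M^2$.
\end{proof}

\subsection{Subsheaves of rank two}
We first prove a statement about surfaces, which will be applied to the leaves of a foliation.

\begin{lemma}\label{lem:56}
Let $Z$ be a smooth projective surface, and $\Delta$ a reduced simple normal crossing divisor that is big. Let $M_Z$ be a nef $\bQ$-divisor such that $K_Z+M_Z$ is pseudo-effective. Then $K_Z+\Delta+\frac56M_Z$ is pseudo-effective.
\end{lemma}

\begin{proof}
Suppose not, and run the minimal model program for $K_Z+\Delta+\frac56M_Z$. Push-forwards of $M_Z$ are nef, so each step is $(K+\Delta)$-negative. We arrive at a $\bQ$-factorial dlt pair $(Z',\Delta')$ with a Mori fibration. Let $M'$ be the push-forward of $M_Z$. Then $\Delta'$ is big and $K_{Z'}+M'$ is pseudo-effective.

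If the base were a curve, a general fibre $F$ would satisfy $\Delta'\cdot F\ge1$ and $M'\cdot F\ge2$. This contradicts $(K_{Z'}+\Delta'+\frac56M')\cdot F<0$. So $Z'$ has Picard number one. Choose a component $\Gamma$ of $\Delta'$ and set $\Theta=-(K_{Z'}+\Gamma)$. The pair $(Z',\Gamma)$ is plt, and $\Theta-\frac56M'$ is ample.

Let $\psi\colon W\to Z'$ be the minimal resolution. The map $Z\to Z'$ factors through $W$. The push-forward $M_W$ of $M_Z$ is nef, so $M_W\le\psi^*M'$ by the negativity lemma. Since $K_W+M_W$ is pseudo-effective, $K_W+\frac65\psi^*\Theta$ is big. Hence
\begin{equation}\label{eq:test}
-K_W\cdot R<\tfrac65\,\psi^*\Theta\cdot R\qquad\text{for every non-zero nef class $R$ on $W$.}
\end{equation}

We recall the structure of plt surface pairs \cite[Thm.~4.15]{KM}. The curve $\Gamma$ is smooth, and the singular points of $Z'$ on $\Gamma$ are cyclic quotients, of orders $r_i$ say. Over each of them lies a chain of rational curves, which meets the strict transform $\widetilde\Gamma$ transversally at one end. Let $r_i/q_i$ be the continued fraction of the chain, read from that end. As $\Theta\cdot\Gamma>0$, adjunction shows that $\Gamma$ is rational, and
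\[
\Theta\cdot\Gamma=2-\sum_i\Big(1-\frac1{r_i}\Big),\qquad\Gamma^2=\widetilde\Gamma^2+\sum_i\frac{q_i}{r_i}.
\]
In particular there are at most three such points. Also $K_W\cdot\widetilde\Gamma\le K_{Z'}\cdot\Gamma<0$, so $\widetilde\Gamma^2\ge-1$. If there are three points, then $\Gamma^2\ge-1+\sum1/r_i=\Theta\cdot\Gamma$. This gives $-K_{Z'}\cdot\Gamma\ge2\,\Theta\cdot\Gamma$, which contradicts \eqref{eq:test} for $R=\psi^*\Gamma$.

So there are at most two points, with invariants $(r,q)$ and $(r',q')$; for a missing point we use $(1,0)$. Together with $\widetilde\Gamma$, the curves over them form a chain $C_1,\dots,C_k$, with $\widetilde\Gamma=C_j$. We compare this chain with a toric one. Starting from a basis $v_0,v_1$ of $\mathbb Z^2$, define $v_2,\dots,v_{k+1}$ by $v_{i-1}+v_{i+1}=-(C_i^2)\,v_i$. Put $u=v_0$, $v=v_j$ and $u'=v_{k+1}$. Then $rv_{j-1}=u+qv$ and $r'v_{j+1}=u'+q'v$, so
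\[
\frac ur+\frac{u'}{r'}+(\Gamma^2)\,v=0 .
\]
Thus $v=-pu-p'u'$ with $p,p'>0$. By symmetry we may assume that $x:=p'/p\le1$.

The vectors $u,v,u'$ define a complete toric surface $T'$. The vectors $v_0,\dots,v_{k+1}$ define a partial resolution $T\to T'$, all of whose cones are smooth except possibly $\langle u,u'\rangle$. Let $C_i^T\subset T$ be the curve of $v_i$. Let $\Theta_T$ be the pull-back of the sum of the curves of $u$ and $u'$ on $T'$. The curves $C_1^T,\dots,C_k^T$ have the same intersection numbers with each other, with $K_T$ and with $\Theta_T$ as $C_1,\dots,C_k$ have with each other, with $K_W$ and with $\psi^*\Theta$.

Every nef class on $T$ has the form $\sum_{i=1}^kc_iC^T_i$ with $c_i\ge0$: normalise its convex support function to vanish on $\langle u,u'\rangle$. The divisor $\sum c_iC_i$ is then nef on $W$. Therefore \eqref{eq:test} holds on $T$, for $K_T$ and $\Theta_T$.

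For an invariant divisor $B$ on $T$, let $\varphi_B$ be the piecewise linear function whose values at the $v_i$ are the coefficients of $B$. Lattice vectors $z_1,\dots,z_l$ with sum zero define a nef class $R$, by $B\cdot R=\sum_i\varphi_B(z_i)$. The function $\varphi_{-K_T}$ is at least $1$ on the non-zero lattice points of the smooth cones. The function $\varphi_{\Theta_T}$ is linear on the cones of $T'$, with values $1,0,1$ at $u,v,u'$. Moreover
\[
-u=\frac1p\,v+x\,u',\qquad-u-u'=\frac1{p'}\,v+\Big(\frac1x-1\Big)u .
\]
Applied to the collections $(u,-u)$ and $(u,u',-u-u')$, the inequality \eqref{eq:test} therefore gives
\[
2<\frac65(1+x)\qquad\text{and}\qquad3<\frac65\Big(1+\frac1x\Big).
\]
The first says that $x>\frac23$ and the second that $x<\frac23$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\sF\subset\sA$ be a saturated subsheaf of rank two such that $\mu_{\min}(\sF)>0$ and $\mu_{\min}(\sF)>\mu_{\max}(\sA/\sF)$. Then $c_1(\sF)\cdot M\le\frac56M^2$.
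\end{proposition}

\begin{proof}
If $\sF\cap\sO_X\ne0$, then $\sigma(\sF)$ has rank one and $c_1(\sF)\cdot M\le c_1(\sigma(\sF))\cdot M$, so Proposition~\ref{prop:one} applies. Assume then that $\sigma$ is injective on $\sF$. Let $\sH\subset T_X$ be the saturation of $\sigma(\sF)$. Let $E\ge0$ be the divisor of $\det(\sigma|_\sF)$, so that $c_1(\sH)=c_1(\sF)+E$.

The commutator of operators induces an $\sO_X$-linear map $\wedge^2\sF\to\sA/\sF$. It vanishes, because $2\mu(\sF)>\mu_{\max}(\sA/\sF)$. So $\sF$ is closed under the bracket, and $\sH$ is a foliation with $\mu_{\min}(\sH)>0$. By Theorem~\ref{thm:CP}(1), there is a resolution $\pi\colon U\to X$ on which $\sH$ is given by a fibration $f\colon U\to B$ with connected fibres. We may assume that the union $\Delta$ of the exceptional locus and of $\pi^{-1}(\operatorname{supp}E)$ is a simple normal crossing divisor.

Let $Z$ be a very general fibre of $f$. On $U\setminus\Delta$ the map $\sigma\colon\sF\to\sH$ is an isomorphism. Its inverse is a holomorphic connection on the restriction of $\pi^*\sO_X(mM)$ to $Z\setminus\Delta$. This connection is flat, since $\sF$ is closed under the bracket. So the class of $\pi^*M|_Z$ vanishes in $H^2(Z\setminus\Delta,\mathbb C)$, and hence lies in the span of the components of $\Delta|_Z$. As $\pi^*M|_Z$ is big, so is $\Delta|_Z$.

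The divisor $K_Z+\pi^*M|_Z$ is the restriction of $K_U+\pi^*M$, so it is pseudo-effective. By Lemma~\ref{lem:56} and Corollary~\ref{cor:CP}(2), the class $\Delta+\frac56\pi^*M-c_1(\ker df)$ is pseudo-effective. Intersecting with $M$, we find $c_1(\sH)\cdot M\le E\cdot M+\frac56M^2$, as required.
\end{proof}

\section{Miyaoka--Yau-type inequalities for arbitrary varieties}

\subsection{The big case}
We work in Set-up~\ref{setup}. Let $\sE$ be $\sV$ or $\sW$, and let $\rho$ be its rank. Let
\[
0=\sE_0\subset\sE_1\subset\dots\subset\sE_t=\sE
\]
be its Harder--Narasimhan filtration, with graded pieces $\sQ_i=\sE_i/\sE_{i-1}$ of rank $r_i$. Define $\ell\ge0$ by the condition that $\mu(\sQ_i)\ge0$ exactly for $i\le\ell$. Put
\[
e=\frac1\rho N,\qquad u_i=\frac{c_1(\sQ_i)}{r_i},\qquad\tau_i=2\ch(\sQ_i)-2c_1(\sQ_i)\cdot e+r_ie^2 .
\]
Thus $\tau_i$ is twice the second Chern character of $\sQ_i$ twisted by $-e$. By Theorem~\ref{thm:langer},
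\begin{equation}\label{eq:bog}
\tau_i\le r_i(u_i-e)^2 .
\end{equation}
Since $c_1(\sE)=P+N-M$ and $P\cdot e=0$, additivity of the Chern character gives
\begin{equation}\label{eq:sum}
\sum_{i=1}^t\tau_i=2\hch(X,D)-\frac1\rho N^2+2M\cdot e .
\end{equation}

\subsubsection{Step 1: The pieces of non-negative slope}
Following Miyaoka's argument \cite{Mi87,RT}, we show that
\begin{equation}\label{eq:plus}
\sum_{i\le\ell}\tau_i\le\frac13P^2 .
\end{equation}
We may assume that $\ell\ge1$. Put $\alpha_i=(u_i\cdot P)/P^2$, so that $\alpha_1>\dots>\alpha_\ell\ge0$. By Lemma~\ref{lem:deg} we have $\sum_{i\le\ell}r_i\alpha_i\le1$. By \eqref{eq:bog} and the Hodge index theorem, $\tau_i\le r_i\alpha_i^2P^2$. This proves \eqref{eq:plus} if $\alpha_1\le\frac13$.

Assume that $\alpha_1>\frac13$, so that $r_1\le2$. As $\sE_1$ is semistable of positive slope, it has no non-zero map to $\sO_Y$. Hence $\sE_1\subset\sV$, also when $\sE=\sW$. Now choose $S$ very general. The reflexive sheaf $\sE_1$ is locally free along $\Sigma$, and $P|_\Sigma$ is nef and big. At a general point the tangent plane of $\Sigma$ is a general plane, because $H$ is very ample. So the natural map
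\[
\sE_1|_\Sigma\longrightarrow\Omega^1_\Sigma(\log D_Y|_\Sigma)
\]
is injective.

Choose a generically finite surjection $h\colon\Sigma'\to\Sigma$ from a smooth projective surface, such that $h^*e$ is integral and $\Delta=h^{-1}(D_Y|_\Sigma)$ has simple normal crossings. Since $e$ is effective,
\[
\sF:=h^*\sE_1\otimes\sO_{\Sigma'}(-h^*e)\subset\Omega^1_{\Sigma'}(\log\Delta).
\]
We have $2\ch(\sF)=\tau_1$ and $c_1(\sF)=r_1(u_1-e)$. If $(u_1-e)^2>0$, then $\det\sF$ is big, because $(u_1-e)\cdot P>0$.

\emph{Case I: $r_1=1$.} By Theorem~\ref{thm:surf}, $\det\sF$ is not big. So $\tau_1\le(u_1-e)^2\le0$, and
\[
\sum_{i\le\ell}\tau_i\le\alpha_1(1-\alpha_1)P^2\le\frac14P^2 .
\]

\emph{Case II: $r_1=2$.} If $(u_1-e)^2\le0$, then $\tau_1\le0$ by \eqref{eq:bog}. Otherwise Theorem~\ref{thm:surf} gives $\tau_1\le\frac13c_1^2(\sF)\le\frac43\alpha_1^2P^2$. In both cases
\[
\sum_{i\le\ell}\tau_i\le\Big(\frac43\alpha_1^2+(1-2\alpha_1)^2\Big)P^2 .
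\]
The coefficient is a convex function of $\alpha_1\in[\frac13,\frac12]$, with values $\frac7{27}$ and $\frac13$ at the endpoints. This proves \eqref{eq:plus}.

\subsubsection{Step 2: The pieces of negative slope}
Suppose that $w_1,w_2,\dots$ are non-negative numbers, almost all zero, such that
\begin{equation}\label{eq:w}
-c_1(\sE/\sE_k)\cdot M\le(w_1+\dots+w_r)\,M^2\quad\text{for }\ell\le k<t,\text{ where }r=\rank(\sE/\sE_k).
\end{equation}
We show that
\begin{equation}\label{eq:minus}
\sum_{i>\ell}\tau_i\le\Big(\sum_jw_j^2\Big)M^2+2M\cdot e .
\end{equation}
For $i>\ell$ put
\[
x_i=-\frac{u_i\cdot M}{M^2},\qquad y_i=-\frac{u_i\cdot P}{M\cdot P},
\]
so that $y_t>\dots>y_{\ell+1}>0$. We have
\begin{equation}\label{eq:quot}
-c_1(\sE/\sE_k)=M-\big(L-c_1(\sE_k)\big).
\end{equation}
For $k=\ell$, together with Lemma~\ref{lem:deg}, this gives $\sum_{i>\ell}r_iy_i\le1$.

The class $e-u_i-y_iM$ is orthogonal to $P$, so its square is non-positive. In other words,
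\[
(u_i-e)^2\le(2x_iy_i-y_i^2)\,M^2+2y_i\,M\cdot e .
\]
Using \eqref{eq:bog} and $M\cdot e\ge0$, we obtain
\[
\sum_{i>\ell}\tau_i\le\sum_{i>\ell}r_i(2x_iy_i-y_i^2)\,M^2+2M\cdot e .
\]
List the pairs $(x_i,y_i)$, each repeated $r_i$ times, as $(\xi_j,\eta_j)_{1\le j\le s}$ with $\eta_1\ge\dots\ge\eta_s$, and put $\eta_{s+1}=0$. If $\eta_j>\eta_{j+1}$, then $j$ is the rank of one of the quotients in \eqref{eq:w}, and so $\xi_1+\dots+\xi_j\le w_1+\dots+w_j$. Summation by parts gives
\[
\sum_j\xi_j\eta_j=\sum_j(\eta_j-\eta_{j+1})(\xi_1+\dots+\xi_j)\le\sum_jw_j\eta_j .
\]
Hence $\sum_j(2\xi_j\eta_j-\eta_j^2)\le\sum_j(2w_j\eta_j-\eta_j^2)\le\sum_jw_j^2$, which proves \eqref{eq:minus}.

\subsubsection{Step 3: The choice of the weights}
The terms $2M\cdot e$ in \eqref{eq:sum} and \eqref{eq:minus} cancel. With \eqref{eq:plus}, we obtain \eqref{eq:master} for $\theta=\sum_jw_j^2$. It remains to verify \eqref{eq:w}.

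By \eqref{eq:quot} and Lemma~\ref{lem:deg}, the left-hand side of \eqref{eq:w} is always at most $M^2$. So in setting (P) we can take $\sE=\sV$ and $w=(1,0,\dots)$. This gives $(\rho,\theta)=(n,1)$.

In setting (V), the dual of $\sE/\sE_k$ descends to a saturated subsheaf $\sF$ of $T_X$, if $\sE=\sV$, or of $\sA$, if $\sE=\sW$. The left-hand side of \eqref{eq:w} is $c_1(\sF)\cdot M$. As $k\ge\ell$, the minimal slope of $\sF$ is positive. It also exceeds the maximal slope of the quotient by $\sF$.

For $\sE=\sV$, Proposition~\ref{prop:one} allows $w=(\frac12,\frac12,0,\dots)$. This gives $(\rho,\theta)=(n,\frac12)$.

Finally let $\sE=\sW$. If $\sF$ has rank one, then it is not contained in $\sO_X$, because its slope is positive. So it embeds in $T_X$, and Proposition~\ref{prop:one} applies. If $\sF$ has rank two, Proposition~\ref{prop:two} applies. We can therefore take $w=(\frac12,\frac13,\frac16,0,\dots)$. This gives $(\rho,\theta)=(n+1,\frac7{18})$.

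\subsection{The pseudo-effective case}
Now assume only that $M$ is nef and that $L=K_X+D+M$ is pseudo-effective. For $k\ge1$ the divisor $M+\frac1kH$ satisfies the assumptions of Set-up~\ref{setup}. Let $L+\frac1kH=P_k+N_k$ be the $H$-Zariski decomposition. By Proposition~\ref{prop:zar} and the continuity of the volume on a very general $S$, we have $P_k^2\to P^2$. Hence also $N_k^2=(L+\frac1kH)^2-P_k^2\to N^2$. The left-hand side of \eqref{eq:master} does not depend on $k$. Passing to the limit, we obtain the inequalities of Theorems~\ref{thm:var} and~\ref{thm:pair}. \qed

\subsection{Optimality of the coefficients}
Below, $A^k$ denotes an abelian variety of dimension $k$, and pull-backs to products are not marked.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The conditions are sufficient by Theorem~\ref{thm:pair}, since $N^2\le0$ and the other four products are non-negative. Five examples show that they are necessary.
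\begin{enumerate}
\item Let $X$ be the product of a smooth compact two-dimensional ball quotient with $A^{n-2}$, and $D=M=0$. Then $N=0$ and $2\ch=\frac13P^2>0$. So $a\ge\frac13$.
\item Let $X$ be the blow-up of $A^n$ at a point, $D=E$ the exceptional divisor, and $M=0$. Then $E^2<0$, $P=0$ and $N=nE$. As $2\ch(X)=(n+1)E^2$, formula \eqref{eq:orbch} gives $2\hch=nE^2=\frac1nN^2$. So $b\le\frac1n$.
\item Let $X=\bP(\sO\oplus\mathscr L)\to A^{n-1}$ with $\mathscr L$ ample. Let $D$ and $M$ be the disjoint sections with normal bundles $\mathscr L^{-1}$ and $\mathscr L$. The bundle $\Omega^1_X(\log(D+M))$ has trivial Chern classes. Hence $P\equiv N=0$, and $2\hch(X,D)=M^2>0$ by \eqref{eq:orbch}. So $c\ge1$.
\item Let $X=\bP^1\times C\times A^{n-2}$, with $C$ a curve of genus two, $D=0$ and $M=-K_{\bP^1}$. All terms vanish except $P\cdot M>0$. So $d\ge0$.
\item Let $X=\bP^1\times X_0$, where $X_0$ is the blow-up of $A^{n-1}$ at a point, with exceptional divisor $E$. Take $D=0$, $M=-K_{\bP^1}$ and $H=H_0+\varepsilon M$, with $H_0$ ample on $X_0$. Then $P=0$, $N=(n-2)E$ and $M^2=0$. The numbers $\ch$ and $N^2$ tend to zero with $\varepsilon$, while $N\cdot M$ is a positive constant. So $d'\ge0$.\qedhere
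\end{enumerate}
\end{proof}

The next two examples complete the proof of Theorem~\ref{thm:var}.

\begin{example}\label{ex:123}
By the Euler sequence, a well-formed weighted projective space $\bP(a_0,\dots,a_k)$ satisfies
\[
2\hch=\frac{\sum a_i^2}{(\sum a_i)^2}\,K^2 .
\]
The variety $X=\bP(1,2,3)\times A^{n-2}$ has canonical singularities. For $M=-K_X$ we get $P=N=0$ and $2\hch=\frac7{18}M^2>0$. So \eqref{eq:var2} is an equality.
\end{example}

\begin{example}\label{ex:wbl}
Let $n\ge3$. Let $X_0$ be the weighted blow-up of a point of $A^n$ with pairwise coprime weights $a_1,\dots,a_n$, and let $E$ be its exceptional divisor. Then $X_0$ has isolated singularities, $K_{X_0}=(\sum a_i-1)E$ and $2\ch(X_0)=(1+\sum a_i^2)E^2$.

Let $\pi\colon X\to X_0$ be a resolution that is an isomorphism over the smooth locus. Take $M=0$ and $H=\pi^*H_0+\varepsilon H_1$, with $H_0$ and $H_1$ ample. The divisor $K_X$ is effective and exceptional over $A^n$, and $0\le P\le K_X$. As $\varepsilon\to0$, the $\pi$-exceptional divisors stop contributing to intersection numbers. So every limit of $P^2\ge0$ is a non-negative multiple of $E^2\cdot H_0^{n-2}<0$, which forces $P^2\to0$. Hence
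\[
\frac{2\ch(X)}{N^2}\longrightarrow\frac{1+\sum a_i^2}{(\sum a_i-1)^2}.
\]
For $a_i=1+(k+i)\,n!$ the right-hand side tends to $\frac1n$ as $k\to\infty$. So the coefficient of $N^2$ in \eqref{eq:var1} is optimal, even for smooth varieties.
\end{example}

\subsection{Concluding remarks}
Theorem~\ref{thm:opt} settles the linear problem for pairs of dimension at least three. For varieties, two questions remain open.

First, we have not proved that the optimal coefficients of $N^2$ and $M^2$ can be attained together, that is, that \eqref{eq:master} holds in setting (V) with $(\rho,\theta)=(n,\frac7{18})$. Passing from $\sV$ to $\sW$ raises the rank by one, and this is what we lose in the coefficient of $N^2$.

Second, Example~\ref{ex:123} is singular, and we do not know the best value of $\theta$ for smooth varieties. In high dimensions it is close to $\frac7{18}=0.3888\ldots$, as the following example shows. Let $(s_i)=(2,3,7,43,\dots)$ be Sylvester's sequence, let $n\ge3$, and put $u=s_1\cdots s_{n-2}$. The space
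\[
X_0=\bP(1,1,1,3u/s_1,\dots,3u/s_{n-2})
\]
is Gorenstein, hence canonical, and it is smooth in codimension two. Take $\pi\colon X\to X_0$ and $H$ as in Example~\ref{ex:wbl}, and $M=-\pi^*K_{X_0}$. Both $P$ and $N$ lie between $0$ and the exceptional divisor $K_{X/X_0}$, so their squares tend to zero with $\varepsilon$. Thus any $\theta$ that is valid for smooth $n$-folds exceeds $\sum_{i\le n-2}s_i^{-2}$, which is larger than $0.382$ for $n\ge6$.

\end{document}
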